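# Large-Order Analysis for the Delay-Induced Hopf Bifurcation in the Wright Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry the expansion of the periodic orbit which bifurcates in the Wright equation to all orders. At relative distance $\varepsilon$ from the instability, a suitable truncation reproduces the orbit with an error of at most $\exp[-(3\pi-2-o(1))\ln^2\varepsilon/(2\pi\varepsilon)]$. Nevertheless the series diverges. More generally, for $\dot x(t)=-Rf(x(t-1))$ with entire $f$, it converges if and only if $f$ is odd. We also prove that the series for the center manifold diverges, and that the periodic orbit of the Wright equation is nowhere jointly analytic in time and control parameter.

## I. Introduction

Close to a dynamical instability, a few order parameters govern a system, while the remaining modes follow them on a center manifold [1]. In practice, both this manifold and the emerging solution are calculated as power series and cut off after a few terms. For a Hopf bifurcation of an analytic ordinary differential equation, the series for the periodic orbit converges. The elimination of the stable modes can also be carried out for delay systems [2], where it yields series of the same appearance. We show that these series behave quite differently.

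The standard example is the equation of Wright [3],

$$\dot z(t)=-R\,z(t-1)\,[1+z(t)]. \tag{1}$$

Its zero solution loses stability at $R_c=\pi/2$, and averaging gives the leading term of the emerging oscillation [4]. Schanz and Pelster [5] determined the center manifold to second order and derived the normal form. With $\varepsilon=(R-R_c)/R_c$ they obtained

$$z(t)=2\sqrt{5\kappa\varepsilon}\,\cos(\Omega t+\psi_1)+2\sqrt5\,\kappa\varepsilon\cos(2\Omega t+\psi_2)+O(\varepsilon^{3/2}), \tag{2}$$

where

$$\Omega=R_c-\kappa\varepsilon+O(\varepsilon^2),\qquad \kappa=\frac{\pi}{3\pi-2}. \tag{3}$$

Writing $z(t)=Z(\Omega t)$, these are the first terms of the Poincaré–Lindstedt series

$$Z(\theta)\sim\sum_{n\ge1}\varepsilon^{n/2}Z^{(n)}(\theta),\qquad \Omega\sim\sum_{n\ge0}\Omega_n\varepsilon^n. \tag{4}$$

Such expansions have long been used for delay equations [6,7]. For related models they have been resummed numerically [8] and constructed formally to all orders [9]. Balázs and Röst [10] determined the direction of the bifurcation and estimated the period for the whole family

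$$\dot x(t)=-R\,f(x(t-1)), \tag{5}$$

which contains (1) through $x=\ln(1+z)$ and $f(x)=e^x-1$.

The strongest rigorous results on (1) are computer-assisted. Van den Berg and Jaquette [11] enclosed the orbit in explicit neighborhoods of an approximation of the same order as (2). Jaquette [12] completed the proof that for each $R>R_c$ there is, up to time translation, exactly one slowly oscillating periodic solution, i.e. one whose zeros are more than one delay apart. These solutions form a continuous branch parametrized by $R$ [11,12]. Each of them is analytic in time [13]. Mallet-Paret and Nussbaum [14] raised the question of analytic dependence on parameters for such branches, with (1) as an example. We know of no earlier result on the growth of the coefficients in (4) or on the convergence of these series.

In Section II we locate the resonances of the higher harmonics at complex frequencies, and in Section III we eliminate these harmonics. In Section IV we bound all coefficients in (4) and replace the error $O(\varepsilon^{3/2})$ in (2) by one smaller than every exponential $e^{-C/\varepsilon}$ (Theorem 1). Section V treats singularities in complex time. From them we deduce in Section VI that, for entire $f$, the series for the orbit converges exactly when $f$ is odd (Theorem 2). Section VII shows that the series for the center manifold diverges at every nondegenerate Hopf point of this class, even for odd $f$ (Theorem 3). In Section VIII we prove that analytic dependence fails along the whole branch of (1) (Theorem 4).

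## II. Linear Analysis

Throughout, $f(x)=x+g(x)$ with $g(x)=f_2x^2+f_3x^3+\dots$ is entire and has real coefficients. The letter $C$ denotes constants, which may change from line to line but do not depend on $\varepsilon$ or on any order of expansion or truncation.

We insert $x(t)=X(\Omega t)$ with $X(\theta)=\sum_kX_ke^{ik\theta}$ into (5). With $\rho=R/\Omega$ this gives

$$ikX_k=-\rho\,e^{-ik\Omega}f(X)_k. \tag{6}$$

The instability corresponds to $(\Omega,\rho)=(\pi/2,1)$, where the harmonics $k=\pm1$ are critical. For the others we rewrite (6) as

$$X_k=m_k\,g(X)_k,\qquad m_k=-\frac1{1+ike^{ik\Omega}/\rho}. \tag{7}$$

The multiplier $m_k$ has poles at a distance of about $\ln|k|/|k|$ from the real $\Omega$-axis. Thus no complex neighborhood of $\pi/2$ is free of resonances.

We therefore admit only harmonics with $|k|\le K$ and use the shrinking domains

$$D_K=\{|\operatorname{Im}\Omega|<\eta_K,\ |\rho-1|<1/10\},\qquad \eta_K=\frac{\ln(K/2)}K. \tag{8}$$

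Here $K\ge K_0$, with $K_0$ so large that $\eta_K$ decreases and $2e^{-2\eta_K}\ge1.8$. The function $ke^{-k\eta_K}$ is log-concave and equals $2$ at $k=K$, so it is at least $1.8$ on $[2,K]$. Since also $m_0=-1$, we obtain on $D_K$

$$|m_k|\le2\qquad(|k|\le K,\ k\ne\pm1). \tag{9}$$

For real $\Omega$ this holds with $K=\infty$.

## III. Elimination of the Higher Harmonics

Let $\mathcal A$ be the Banach algebra of Fourier series with norm $\|X\|=\sum_k|X_k|$. Let $\mathcal M_K$ multiply the harmonics listed in (9) by $m_k$ and delete all others. Consider

$$X=u^+e^{i\theta}+u^-e^{-i\theta}+\mathcal M_K\,g(X). \tag{10}$$

By (9) and $g(x)=O(x^2)$, there is an $a_0>0$, independent of $K$, such that for $|u^\pm|\le a_0$ the right-hand side is a contraction of the ball $\|X\|\le4a_0$. Its fixed point $X^K$ is holomorphic in $u^\pm$ and in $(\Omega,\rho)\in D_K$. For real $\Omega$ we also obtain $X^\infty$, which is holomorphic in $u^\pm$ and $\rho$.

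Iteration of (10) shows that the monomial $(u^+)^p(u^-)^q$ occurs only together with $e^{i(p-q)\theta}$. The truncation therefore does not affect monomials with $p,q\le K$. An affected monomial has degree at least $K+1$, and in the harmonics $\pm1$ it has degree at least $2K+1$.

We now fix the phase by $u^+=u^-=a$ and put $G^K_\pm=f(X^K)_{\pm1}/a$, which is a function of $a^2$. For $K<K'\le\infty$ the Schwarz lemma yields

$$\|X^{K'}-X^K\|\le(C|a|)^{K+1},\qquad |G^{K'}_\pm-G^K_\pm|\le(C|a|)^{2K}. \tag{11}$$

This holds on $D_{K'}$, or for real $\Omega$ if $K'=\infty$. In particular, $G^\infty_\pm$ is continuous.

With $\delta=\Omega-\pi/2$, the two remaining equations (6) become the order parameter equations

$$\rho\,e^{\mp i\delta}G_\pm=1,\qquad\text{i.e.}\qquad \delta=\frac1{2i}\ln\frac{G_+}{G_-},\quad \rho=(G_+G_-)^{-1/2}. \tag{12}$$

To lowest order we have $X_0=-2f_2a^2$ and $X_{\pm2}=m_{\pm2}f_2a^2$. Hence, uniformly in $K$,

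$$G^K_\pm=1+(3f_3-4f_2^2+2f_2^2m_{\pm2})\,a^2+O(a^4). \tag{13}$$

At the instability, $m_{\pm2}=-(1\pm2i)/5$.

Each order in $a$ involves only finitely many harmonics, and in (10) and (12) it is determined by the lower orders. Thus there is a unique formal solution

$$X\sim\sum_{n\ge1}a^nX^{(n)}(\theta),\qquad \Omega=\frac\pi2+O(a^2),\qquad \rho=1+O(a^2), \tag{14}$$

where $X^{(n)}$ is a real trigonometric polynomial of degree at most $n$.

For the Wright equation, (13) gives $G_\pm=1-(3\pm i)a^2/5+\dots$. It follows that $\delta=-a^2/5+\dots$, $\rho=1+3a^2/5+\dots$, and $\varepsilon=a^2/(5\kappa)+\dots$. Expressing $a$ through $\sqrt\varepsilon$ and setting $Z=e^X-1$ defines the series (4), whose first terms are (2) and (3).

## IV. Optimal Truncation

In this section $f(x)=e^x-1$. We introduce the scaled unknown $w=(c,d)$ by

$$a=c\sqrt\varepsilon,\qquad \delta=d\,\varepsilon,\qquad \rho=\frac{R_c(1+\varepsilon)}{R_c+d\,\varepsilon}.$$

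Then (12) states that the functions

$$E^K_\pm(w,\varepsilon)=\frac{\rho e^{\mp i\delta}G^K_\pm-1}{\varepsilon}=1-\frac{2d}\pi\mp id-\frac{3\pm i}5c^2+O(\varepsilon) \tag{15}$$

vanish. For $\varepsilon=0$ they have the zero $(\sqrt{5\kappa},-\kappa)$, with invertible Jacobian $J$.

Fix $\kappa'>\kappa$ and a small closed ball $B\subset\mathbb C^2$ around this zero, with $|d|<\kappa'$ on a neighborhood of $B$. If $K_0$ is large and $|\varepsilon|<\eta_K/\kappa'$, then $(\Omega,\rho)\in D_K$. The remainder in (15) is $O(\varepsilon)$ uniformly in $K$, and by Cauchy's estimate so are its derivatives with respect to $w$. For $B$ small and $K_0$ large, the map $w\mapsto w-J^{-1}E^K(w,\varepsilon)$ is therefore a contraction of $B$ with constant $1/2$. Its fixed point $w_K(\varepsilon)$ is holomorphic and satisfies

$$|w-w_K(\varepsilon)|\le C\,|E^K(w,\varepsilon)|\qquad(w\in B). \tag{16}$$

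We denote the resulting approximations by $Z^K$ and $\Omega^K$. Their Taylor coefficients stabilize at those of (4) as $K\to\infty$.

By (11) and (16) we have $|w_{K+1}-w_K|\le C^K|\varepsilon|^{K-1}$. Since $X^K$ is uniformly Lipschitz in $w$, again by Cauchy's estimate, we conclude that

$$\|Z^{K+1}-Z^K\|\le(C|\varepsilon|)^{K/2},\quad |\Omega^{K+1}-\Omega^K|\le(C|\varepsilon|)^K\quad\text{for }|\varepsilon|<r_K:=\frac{\eta_{K+1}}{\kappa'}. \tag{17}$$

For small $\varepsilon>0$, the same map with $K=\infty$ sends $B\cap\mathbb R^2$ continuously into itself. Brouwer's theorem provides a fixed point and hence an exact periodic solution $Z,\Omega$. It is slowly oscillating, so it is the orbit described in Section I. For $0<\varepsilon<r_K$, the proof of (17) also applies with $Z,\Omega$ in place of $Z^{K+1},\Omega^{K+1}$.

We treat both series at once. Let $F$ stand for $Z$ with $\nu=1/2$, or for $\Omega$ with $\nu=1$. By (17), the coefficient of $\varepsilon^{\nu n}$ in $F^{K+1}-F^K$ vanishes for $n<K$. For $n\ge K$ it is bounded by $(C^Kr_K^{K-n})^\nu$. Summing over $K$ and adding the contribution of $F^{K_0}$, we find that the $n$th coefficient in (4) is $O(nQ_n^\nu)$, where

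$$Q_n=\max_{K_0\le K\le n}C^Kr_K^{K-n}.$$

To evaluate the maximum, write $K=\tau n/\ln n$. Uniformly for $n/\ln^2n\le K\le n$ we have $1/r_K=(1+o(1))\kappa'\tau n/\ln^2n$, and therefore

$$\frac1n\ln\left(C^Kr_K^{K-n}\right)=\ln\frac{\kappa'n}{\ln^2n}+\ln\tau-(1+o(1))\tau+o(1).$$

For smaller $K$ the left-hand side is at most $\ln(\kappa'n/\ln^3n)+o(1)$. As $\ln\tau-\tau\le-1$, it follows that

$$Q_n^{1/n}\le(1+o(1))\frac{\kappa'n}{e\ln^2n}. \tag{18}$$

Now we cut off (4) after the order

$$N=\left\lfloor\frac{\ln^2\varepsilon}{\kappa\varepsilon}\right\rfloor. \tag{19}$$

Choose $\kappa''>\kappa'$, and let $L$ be the first index with $r_L<\kappa''\varepsilon/\kappa'$. Then $L=(1+o(1))|\ln\varepsilon|/(\kappa''\varepsilon)$. For small $\varepsilon$ we have $K_0<L<N$ and $\varepsilon<r_L$. The truncation error consists of three parts:

- The difference $F-F^L$ is at most $(C\varepsilon)^{\nu L}$.
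- For $K<L$, the tail of $F^{K+1}-F^K$ beyond order $N$ is dominated by a geometric series with ratio $(\kappa'/\kappa'')^\nu$. It is $O((Q_N\varepsilon^N)^\nu)$, and so is the tail of $F^{K_0}$.
- For $L\le K\le N$, the bounds on the retained terms of $F^{K+1}-F^K$ form a finite geometric progression. Each is at most the sum of the first and the last, hence at most $(C\varepsilon)^{\nu L}+(Q_N\varepsilon^N)^\nu$.

The total error is thus at most $CN^2[(C\varepsilon)^{\nu L}+(Q_N\varepsilon^N)^\nu]$. From (18) and (19) we get

$$(C\varepsilon)^L=e^{-(\kappa/\kappa''+o(1))N},\qquad Q_N\varepsilon^N\le\left[(1+o(1))\frac{\kappa'}{e\kappa}\right]^N.$$

Since $\kappa'$ and $\kappa''$ may be taken arbitrarily close to $\kappa$, we arrive at the first result.

**Theorem 1.** *The coefficients in (4) satisfy*

$$\limsup_{n\to\infty}\frac{\ln^2n}n\|Z^{(n)}\|^{2/n}\le\frac\kappa e,\qquad \limsup_{n\to\infty}\frac{\ln^2n}n|\Omega_n|^{1/n}\le\frac\kappa e.$$

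*With $N$ given by (19), the periodic orbit of the Wright equation obeys, as $\varepsilon\to0^+$,*

$$\max_\theta\Big|Z(\theta)-\sum_{n=1}^N\varepsilon^{n/2}Z^{(n)}(\theta)\Big|\le\exp\left[-(1-o(1))\frac{\ln^2\varepsilon}{2\kappa\varepsilon}\right],$$

$$\Big|\Omega-\sum_{n=0}^N\Omega_n\varepsilon^n\Big|\le\exp\left[-(1-o(1))\frac{\ln^2\varepsilon}{\kappa\varepsilon}\right].$$

The nonlinearity enters these bounds only through the lowest-order frequency shift (3).

## V. Singularities in Complex Time

The divergence proofs rest on three facts. For the first we allow an instantaneous linear term,

$$\dot x(t)=-\mu x(t)-Rf(x(t-1)),\qquad R\ne0. \tag{20}$$

We use a growth argument of the kind introduced by Borel. Suppose that $f$ is nonlinear and that $x$ is a nonconstant entire solution of (20) with a real period. Put $M(h)=\max_{|\operatorname{Im}t|\le h}|x(t)|$. Some nonconstant harmonic of $x$ is present, so $h\le C\ln M(h)$ for large $h$.

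Let $\ell=1/\ln M(h)$. On the strip $|\operatorname{Im}t|<h+\ell$, Eq. (20) and Cauchy's estimate give $|f(x(t))|\le CM(h+2\ell)/\ell$. On the other hand, $\max_{|y|=r}|f(y)|\ge r^2/C$ for $r\ge1$. On this strip, $x$ therefore omits a value on every circle around the origin whose radius is at least

$$r_*=C\sqrt{M(h+2\ell)/\ell}.$$

Consider a point $t$ of the strip with $|x(t)|\ge r_*$. Choose omitted values $y_1,y_2$ of modulus $2|x(t)|$ and $3|x(t)|$. The function $(x-y_1)/(y_2-y_1)$ omits $0$ and $1$ and has modulus at most $3$ at $t$. Schottky's theorem and Cauchy's estimate yield

$$|\dot x(t)|\le\frac{C_0|x(t)|}{h+\ell-|\operatorname{Im}t|}$$

with an absolute constant $C_0$. For large $h$ we have $r_*>M(0)$, so integration along vertical lines gives $M(h)\le r_*(1+h/\ell)^{C_0}$.

Both $1/\ell$ and $h/\ell$ are $O(\ln^2M(h))$. Hence $M(h+2\ell)\ge M(h)^{3/2}$ for all large $h$. The sequence $h_{j+1}=h_j+2/\ln M(h_j)$ then stays bounded while $M(h_j)\to\infty$, which is impossible.

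**Lemma 1.** *If $f$ is nonlinear, every entire solution of (20) with a real period is constant. The solution need not be real on the real axis.*

The second fact goes back to Hartogs. Potential theory has been applied to the convergence of normal forms, for instance, by Pérez-Marco [15]. Let $\varphi_k$ be holomorphic, with $|\varphi_k|\le1$, on the ball $|p|<3r$ in $\mathbb C$ or $\mathbb C^2$. The functions $k^{-1}\ln|\varphi_k|$ are nonpositive and subharmonic. Their value at a point with $|p|<r$ is at most their mean over the ball of radius $2r$ around it, and this ball contains the whole ball $|p|<r$. Fatou's lemma now gives:

**Lemma 2.** *If $|\varphi_k|^{1/k}\to0$ on a nonempty open subset of $|p|<r$, then $|\varphi_k|^{1/k}\to0$ throughout $|p|<r$.*

Finally, suppose that $X(p)\in\mathcal A$, $\Omega(p)$ and $\rho(p)$ solve (6) and are holomorphic near a real point $p_0$. Let $\Omega$ be nonconstant and $\Omega(p_0)$ real. Then $\operatorname{Im}\Omega<0$ on an open set which meets every neighborhood of $p_0$. There (6) gives

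$$|X_k|\le|\rho|\,e^{-k|\operatorname{Im}\Omega|}\,|f(X)_k|\qquad(k\ge1). \tag{21}$$

The norms $\|X\|_h=\sum_k|X_k|e^{h\max(k,0)}$, $h\ge0$, are submultiplicative. As $f$ is entire, $\|X\|_h<\infty$ implies $\|f(X)\|_h<\infty$. By (21) this in turn implies $\|X\|_{h+|\operatorname{Im}\Omega|}<\infty$. Starting from $h=0$, we find that all these norms are finite, so $|X_k|^{1/k}\to0$ on our open set.

Lemma 2, applied to a constant multiple of the functions $X_k(p)$, extends this decay to all $p$ near $p_0$. The set where $\operatorname{Im}\Omega>0$ does the same for $k\to-\infty$. Thus $X(p)$ is entire in $\theta$ for all $p$ near $p_0$. Together with Lemma 1 this proves:

**Lemma 3.** *Let $f$ be nonlinear. Let $X(p)\in\mathcal A$, $\Omega(p)$, $\rho(p)$ solve (6) and be holomorphic near $p_0\in\mathbb R$. Suppose that for real $p\ne p_0$ the function $X(p)$ is nonconstant and $\Omega(p),\rho(p)>0$. Then $\Omega$ is constant.*

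## VI. Convergence Criterion

We first let $f$ be odd. This is the case of Kaplan and Yorke [16], in which there are solutions of period four. For $\Omega=\pi/2$ and odd $k$ we have $m_k=m_{-k}$. Hence (10) with $u^\pm=a$ preserves the cosine series with odd harmonics, and $G^\infty_+=G^\infty_-$. Equations (12) reduce to $\rho\,G^\infty_+=1$, which has a holomorphic solution $\rho(a)$ by the implicit function theorem. By uniqueness of the formal solution, (14) converges and $\Omega\equiv\pi/2$.

Next we show that the formal frequency is constant only for odd $f$. For the Wright equation itself, Nussbaum [17] excluded period four at every amplitude. The mean value of $f(X)X'$ vanishes, so (6) implies $\sum_kk^2e^{ik\Omega}X_kX_{-k}=0$. If $\Omega\equiv\pi/2$, the odd terms cancel in pairs, leaving

$$\sum_j(-1)^j\,4j^2X_{2j}X_{-2j}=0. \tag{22}$$

Assume that $f$ is not odd, and let $f_{2l}$ be its first nonzero even coefficient. Let $X_e=[X(\theta)+X(\theta+\pi)]/2$ collect the even harmonics. The odd part of $g$ contributes $O(a^2)X_e$ to the even harmonics of $g(X)$. The even part contributes $f_{2l}(2a\cos\theta)^{2l}+O(a^{2l+1})$. Thus (7) gives

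$$X_{2j}=m_{2j}f_{2l}\binom{2l}{l+j}a^{2l}+O(a^{2l+1}),\qquad m_{2j}m_{-2j}=\frac1{1+4j^2}+O(a^2).$$

The coefficient of $a^{4l}$ in (22) is therefore $f_{2l}^2S$, with

$$S=\sum_j(-1)^j\binom{2l}{l+j}^2\left(1-\frac1{1+4j^2}\right).$$

Convolving $(2\cos(\varphi/2))^{2l}$ with itself, we obtain

$$A(\varphi):=\sum_j\binom{2l}{l+j}^2e^{ij\varphi}=\frac1{2\pi}\int_0^{2\pi}\left(2\cos\frac\varphi2+2\cos\psi\right)^{2l}d\psi.$$

This is a nonconstant polynomial in $\cos^2(\varphi/2)$ with nonnegative coefficients, so its only minimum on the circle is at $\varphi=\pi$. Furthermore, the function

$$P(\varphi):=\sum_j\frac{e^{ij\varphi}}{1+4j^2}=\frac{\pi\cosh[(\pi-\varphi)/2]}{2\sinh(\pi/2)},\qquad0\le\varphi\le2\pi,$$

is positive and has mean value one. Consequently

$$S=\frac1{2\pi}\int_0^{2\pi}[A(\pi)-A(\pi-\varphi)]\,P(\varphi)\,d\varphi<0,$$

which contradicts (22).

Now suppose that $\sum_na^nX^{(n)}(\theta)$ has a positive radius of convergence for all $\theta$ in a set of positive measure. Then $|X^{(n)}|\le C^n$ for all $n$ on some set $\mathcal E$ of positive measure. The Turán–Nazarov inequality [18] states that

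$$\|Y\|\le(C/|\mathcal E|)^{2n}\sup_{\mathcal E}|Y|$$

for every trigonometric polynomial $Y$ of degree at most $n$. Hence the series converges in $\mathcal A$ for small complex $a$. The functions $G_\pm=f(X)_{\pm1}/a$ are then holomorphic, and by (12) so are $\Omega$ and $\rho$. By Lemma 3, either $f$ is linear or $\Omega$ is constant. In both cases $f$ is odd.

For the Wright equation, the same inequality applies to the series for $Z$ in (4). If it converged on a set of phases of positive measure, then $X=\ln(1+Z)$ and $a=X_1=\sqrt{5\kappa\varepsilon}+\dots$ would be holomorphic in $\sqrt\varepsilon$. Inverting the latter function would make (14) converge. We have thus proved:

**Theorem 2.** *For Eq. (5) with a real entire function $f(x)=x+O(x^2)$, the following are equivalent:*

1. *$f$ is odd.*
2. *The formal frequency in (14) equals $\pi/2$ to all orders.*
3. *The series for $X$ in (14) has a positive radius of convergence on a set of phases of positive measure.*

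*In that case all series in (14) converge for small $a$, uniformly in $\theta$. In particular, for almost every $\theta$, the series $\sum_n\varepsilon^{n/2}Z^{(n)}(\theta)$ of the Wright equation diverges for all $\varepsilon\ne0$.*

## VII. Center Manifold

We turn to the slaving relation itself, with the control parameter fixed at its critical value. We consider (20) with real $\mu$ and $R$, and assume that the only characteristic roots on the imaginary axis are two simple roots $\pm i\omega$. As in Ref. [5], the state on the center manifold is written as

$$x(t+\Theta)=W(\Theta,u)=\phi^+(\Theta)u^++\phi^-(\Theta)u^-+h(\Theta,u),\qquad-1\le\Theta\le0.$$

Here $\phi^\pm(\Theta)\propto e^{\pm i\omega\Theta}$, and $u=(u^+,u^-)$ obeys an order parameter equation $\dot u=V(u)$. A polynomial near-identity transformation brings it to the form

$$\dot u^\pm=u^\pm\left[\pm i\omega+(\beta\pm i\gamma)u^+u^-\right]+O(|u|^4) \tag{23}$$

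with real $\beta$ and $\gamma$. We assume the usual nondegeneracy $\beta\ne0$, which forces $f$ to be nonlinear. For the Wright equation $\beta<0$ [4,5].

Suppose that the Taylor series of $h$ converges near $u=0$, uniformly in $\Theta$. Then $V$ is holomorphic near $0\in\mathbb C^2$ and has a complex flow $\Phi_t$. The invariance equation $\partial_\Theta W=D_uW\cdot V$ gives $W(\Theta,u)=W(0,\Phi_\Theta u)$. Its boundary condition at $\Theta=0$ then says that

$$x_u(t)=W(0,\Phi_tu)$$

solves (20), also for complex $u$ and $t$. Since $V(0)=0$, this function is holomorphic on any prescribed disc in $t$ once $u$ is small enough.

We claim that $x_u$ is entire if $\Phi_tu\to0$ as $t\to-\infty$ along the real axis. Given $H>1$, choose $t_0<0$ such that $x_u$ is holomorphic on $|\operatorname{Re}t-t_0|<H$, $|\operatorname{Im}t|<H$. Equation (20) is linear in the instantaneous term, and $f$ is entire. The method of steps therefore continues $x_u$ to the half-strip $\operatorname{Re}t>t_0-H$, $|\operatorname{Im}t|<H$. Its Taylor series at $t=0$ thus has radius at least $H$, and $H$ was arbitrary.

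Such initial values exist even when all real trajectories are attracted to zero. Put $u^\pm=re^{\pm i\varphi}$ with complex $r$ and $\varphi$, and let $\zeta=-1/(2\beta r^2)$. As long as $|\operatorname{Im}\varphi|\le1$, Eq. (23) reads

$$\dot\zeta=1+O(|\zeta|^{-1/2}),\qquad \dot\varphi=\omega-\frac\gamma{2\beta\zeta}+O(|\zeta|^{-3/2}).$$

Start with $|\zeta+\Lambda|<1$ and $|\operatorname{Im}\varphi|<1/2$, where $\Lambda>0$ is large. At time $t=-s\le0$ we obtain successively

$$\operatorname{Re}\zeta\le-\frac{\Lambda+s}2,\qquad \operatorname{Im}\zeta=O\big((\Lambda+s)^{1/2}\big),\qquad \operatorname{Im}\dot\varphi=O\big((\Lambda+s)^{-3/2}\big).$$

Hence $\operatorname{Im}\varphi$ changes only by $O(\Lambda^{-1/2})$. The condition $|\operatorname{Im}\varphi|\le1$ persists for all $s$, and $u\to0$. So $x_u$ is entire for $u$ in open sets arbitrarily close to the origin.

On a small ball in $u$ we have $|x_u(t)|\le1$ for $|t|\le1$. We may thus apply Lemma 2 to the Taylor coefficients $\varphi_k(u)=x_u^{(k)}(0)/k!$. It shows that $x_u$ is entire for all small $u$.

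On the other hand, the field $iV$ has the real eigenvalues $\mp\omega$. By the holomorphic stable manifold theorem, $V$ has an invariant complex curve tangent to the $u^+$-axis, and on this curve the flow can be linearized [19]. For small $u\ne0$ on it,

$$x_u(t)=\chi(\xi e^{i\omega t}),$$

where $\xi\ne0$, the function $\chi$ is holomorphic, and $\chi'(0)\ne0$ because $\phi^+(0)\ne0$. This is a nonconstant solution with the real period $2\pi/\omega$. By Lemma 1 it cannot be entire, and we have reached a contradiction.

**Theorem 3.** *At every Hopf point of (20) with entire $f$ and $\beta\ne0$, the Taylor series of the center manifold diverges.*

The substitution $x=\ln(1+z)$ is analytic, so this includes the center manifold of the Wright equation at $R=\pi/2$, whose quadratic terms were calculated in Ref. [5].

## VIII. Global Branch

Finally we consider the slowly oscillating solution $x(t;R)=\ln[1+z(t;R)]$ of the Wright equation for arbitrary $R>R_c$. We denote its period by $T(R)$ and use the uniqueness and continuity quoted in Section I.

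First we show that $T$ is not constant on any interval. Otherwise let $R_*$ be the left endpoint of a maximal such interval, with frequency $\Omega_*$. By (3) we have $R_*>R_c$. For this fixed frequency, the map

$$(X,\rho)\mapsto\big(X'+\rho f(X(\cdot-\Omega_*)),\,X(0)\big)$$

is analytic on the product of the real $2\pi$-periodic $C^1$ functions with $\mathbb R$, and its derivative is a Fredholm operator. By Lyapunov–Schmidt reduction, its zero set near the orbit at $R_*$ is homeomorphic to a finite-dimensional real analytic set.

The zeros of a slowly oscillating solution are simple, so all nearby points of this set are slowly oscillating too. By uniqueness and continuity, $R=\rho\Omega_*$ therefore identifies the set locally with the level set $\{R:T(R)=T(R_*)\}$. Sullivan's theorem [20] states that a real analytic set is locally a cone over a polyhedron of even Euler characteristic. Our level set lies in the real line and contains a right neighborhood of $R_*$, so this polyhedron must consist of two points. The level set then also contains a left neighborhood of $R_*$, which contradicts the choice of $R_*$.

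Now suppose that, for some choice of time origins, $x(t;R)$ is real analytic on an open rectangle $I\times I'$. The relation

$$x(t-1;R)=\ln[1-\dot x(t;R)/R]$$

shows that it is analytic on $(I-j)\times I'$ for all integers $j\ge0$. As $T$ is continuous and not constant on $I'$, we can choose $R_0\in I'$ with irrational $T(R_0)$.

Fix $t_1\in I$. There are integers $j,k\ge1$ for which $t_1-j+kT(R_0)$ is a point of $I$ where $\dot x\ne0$. The implicit function theorem, applied to

$$x(t_1-j+kT(R);R)=x(t_1-j;R),$$

shows that $T$ is analytic near $R_0$. The intervals $I-j+kT(R_0)$ with $j\ge0$ and $k\in\mathbb Z$ cover the real line. Hence $X(\theta;R)=x(\theta T(R)/2\pi;R)$ is analytic near every point $(\theta,R_0)$. By compactness of the circle it extends holomorphically to a strip times a disc, and so defines a holomorphic family in $\mathcal A$. Lemma 3 makes $T$ constant near $R_0$, which we have excluded.

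**Theorem 4.** *However the time origin is chosen for each $R>\pi/2$, the slowly oscillating periodic solution $z(t;R)$ of the Wright equation is not jointly real analytic near any point $(t,R)$.*

## IX. Summary and Outlook

We have extended the second-order result of Ref. [5] to all orders. Truncating after about $\ln^2\varepsilon/(\kappa\varepsilon)$ terms determines the periodic orbit and its frequency with more than exponential accuracy. The series for the orbit nevertheless diverges, and among entire feedback functions only the odd ones give convergence. The series for the center manifold diverges at every nondegenerate Hopf point in this class. For the Wright equation, the question of analytic parameter dependence [14] has a negative answer for the solution at every point of the branch.

Three points remain open. First, the poles of (7) suggest that the constants in Theorem 1 are optimal, but we have not proved a matching lower bound. Second, Theorems 2 and 4 concern the solution and do not decide whether the period alone is analytic in $R$. Third, the divergence proofs use that $f$ is entire, so feedback functions with poles, as in the Mackey–Glass equation, require a further argument.
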